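\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
\huge{Hofer approximation in all dimensions with application to spectral estimators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
Let $K$ be a compact subset of a symplectic manifold, and let $B$ be an open set into which $K$ can be moved by a smooth isotopy. We prove that every $C^0$-small Hamiltonian diffeomorphism $g$ supported in $K$ lies within Hofer distance $C\,d_{C^0}(g,\id)$ of one supported in $B$, and that this linear rate is optimal. This extends a theorem of Alizadeh about a polydisk in $S^2\times S^2$ to all symplectic manifolds of all dimensions. The proof uses symplectic immersions of codimension zero in place of holomorphic curves and fragmentation. We also show that $C^0$-small fragmentation, which holds on surfaces, fails on $S^2\times S^2$. As applications, we obtain a Lipschitz estimate for differences of Lagrangian spectral estimators and a continuity criterion for quasimorphisms.
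\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$ without boundary, not necessarily compact. A compactly supported function $H$ on $[0,1]\times M$ generates a flow $\phi_H^t$ through the equation $\iota_{X_{H_t}}\omega=-dH_t$. The time-one maps of these flows form the group $\Ham(M)$. For $Y\subset M$ we write $\Symp_Y(M)$ for the group of symplectomorphisms of $M$ whose support is a compact subset of $Y$, and we put $\Ham_Y(M)=\Ham(M)\cap\Symp_Y(M)$.

We compare two distances on $\Ham(M)$. The first is $d_{C^0}(\phi,\psi)=\sup_x d(\phi(x),\psi(x))$, where $d$ comes from a fixed Riemannian metric. The second is the bi-invariant Hofer metric \cite{Ho90,LM}, given by
\[
d_H(\phi,\psi)=\norm{\phi\psi^{-1}}_H,\qquad
\norm{\phi}_H=\inf_{\phi_H^1=\phi}\int_0^1(\max H_t-\min H_t)\,dt .
\]
On $\R^{2n}$, Hofer \cite{Ho93} bounded $\norm{\phi}_H$ by a constant times the diameter of the support times $d_{C^0}(\phi,\id)$. On a ball or on the two-sphere there is no such bound, since a map with very small support can have very large Hofer norm. One may ask whether maps with small support are the only source of this failure.

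\subsection{Main theorem}

For the two-sphere the answer is yes. Cristofaro-Gardiner, Humili\`ere and Seyfaddini showed that a $C^0$-small Hamiltonian diffeomorphism is Hofer close to one supported in any given disk. They proved this first for maps supported in a hemisphere \cite[Lemma 4.6]{CHS1}, and then for all maps \cite[Lemma 3.11]{CHS2}.

The closest earlier work to ours is Alizadeh's four-dimensional version \cite[Theorem 1.1]{Al}. It concerns maps of $S^2(a)\times S^2(b)$ supported in the product of two hemispheres. Given a disk $D\subset S^2(b)$ and $\epsilon>0$, every sufficiently $C^0$-small such map is $\epsilon$-close in the Hofer metric to one supported in $S^2(a)\times D$. The proof relies on Gromov's holomorphic spheres, and no rate is given.

We show that a purely smooth hypothesis suffices, on any symplectic manifold.

\begin{theorem}[Main theorem]\label{main}
Let $K\subset M$ be compact and let $B\subset M$ be open. Assume that some compactly supported smooth isotopy of $M$, not necessarily symplectic, carries $K$ into $B$. Then there are $C,\delta_0>0$ with the following property. For every $g\in\Symp_K(M)$ with $d_{C^0}(g,\id)<\delta_0$ there is $h\in\Ham(M)$ such that
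\[
hg\in\Symp_B(M)\qquad\text{and}\qquad \norm{h}_H\le C\,d_{C^0}(g,\id).
\]
In particular, if $g$ is Hamiltonian, then $\psi=hg\in\Ham_B(M)$ satisfies
\[
d_H(g,\psi)\le C\,d_{C^0}(g,\id).
\]
\end{theorem}

\begin{corollary}\label{examples}
The conclusion of Theorem \ref{main} holds in each of the following cases.
\begin{enumerate}
\item $K$ lies in a smoothly embedded closed ball, and $B$ is any non-empty open subset of $M$.
\item $M=X\times S^2$ with $X$ any closed symplectic manifold, $K=X\times K'$ with $K'\subsetneq S^2$ compact, and $B=X\times D$ with $D\subset S^2$ open and non-empty.
\item $M$ is closed, $K$ is any compact set other than $M$, and $B$ is any neighborhood of a closed set $Z$ whose complement is a finite disjoint union of open sets diffeomorphic to $\R^{2n}$.
\end{enumerate}
\end{corollary}

The ball in (1) need not be a Darboux ball, and in a closed manifold it can fill all but an arbitrarily small part of the volume. Case (1) contains Alizadeh's theorem, with $S^2(a)\times D$ replaced by an arbitrary open set. Case (2) with $X=S^2$ is the statement for $S^2\times\mathbb D^2$ anticipated in \cite[Remark 5.3]{Al}. In (3), the only condition on the support of $g$ is that it avoids some fixed open set. For $Z$ one can take a hyperplane in $\mathbb{C}P^n$, the union of a horizontal and a vertical sphere in $S^2\times S^2$, or the codimension one skeleton of a smooth triangulation of any $M$.

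The rate cannot be improved.

\begin{proposition}\label{sharp}
If $\Int K\not\subset\overline B$, then there are $c>0$ and maps $\id\neq g\in\Ham_K(M)$, arbitrarily $C^0$-close to the identity, such that $d_H(g,\psi)\ge c\,d_{C^0}(g,\id)$ for all $\psi\in\Ham_B(M)$.
\end{proposition}

\subsection{Outline of the proof}

Let $W$ be a closed region slightly larger than $M\setminus B$. By hypothesis, $W$ can be moved off $K$ by a smooth isotopy. A symplectic isotopy with this property usually does not exist, if only for reasons of volume. In \S\ref{immersions} we move $W$ off $K$ by a path $e_t$ of symplectic \emph{immersions}, starting at the inclusion.

A map $g$ that is $C^0$-small can be pulled back by each $e_t$, using the local inverses of $e_t$. On $W$, the pull-backs $e_t^{-1}ge_t$ form a path from $g$ to the identity. In \S\ref{extension} we show that this path has a Hamiltonian of size $O(d_{C^0}(g,\id))$. Cutting off that Hamiltonian gives $h$. No isotopy generating $g$ is used.

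Pulling back small maps along immersions is the first step of Kirby's torus trick \cite{Ki}. The formula for the Hamiltonian is a local version of the familiar fact that $\phi_F^tg\phi_F^{-t}g^{-1}$ is generated by a function with the same oscillation as $F-F\circ g^{-1}$. It is also known that an open symplectic manifold can be compressed towards a core by symplectic immersions; see \cite[Theorem 2.9]{Mu}. We believe that this goes back to \cite{Gi,DI}. We claim no novelty for that phenomenon, but we prove in full the version that we need.

\subsection{$C^0$-small fragmentation and the closed case}

One would most like to remove the hypothesis on the support altogether.

\begin{question}\label{closed}
Let $M$ be closed and let $B\subset M$ be open and non-empty. Is every sufficiently $C^0$-small $g\in\Ham(M)$ Hofer close to $\Ham_B(M)$?
\end{question}

We do not settle this question, even for $S^2\times S^2$. We do show that the argument which settles it on $S^2$ cannot be carried over. On a closed surface, a $C^0$-small Hamiltonian diffeomorphism is a product of boundedly many $C^0$-small ones supported in the disks of a given cover. This is due to Entov, Polterovich and Py \cite{EPP}, and Serraille \cite{Se} proved the sharp estimate. The same property in dimension four would reduce Question \ref{closed} to Corollary \ref{examples}(1). The problem of $C^0$-small fragmentation in higher dimensions is raised in \cite[\S5.3]{EPP}, \cite[\S4]{Al} and \cite[Remark 1.2]{Se}. For closed manifolds the property is false in general.

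\begin{theorem}[No $C^0$-small fragmentation]\label{nofrag}
Let $M=S^2(a)\times S^2(b)$. There is $\epsilon>0$ such that every $C^0$-neighborhood of the identity in $\Ham(M)$ contains a map $g$ with no factorization $g=g_1\cdots g_m$ into symplectomorphisms, each supported in a metric ball of radius $\epsilon$, satisfying $\sum_i d_{C^0}(g_i,\id)<\epsilon$.
\end{theorem}

\subsection{Applications}

Polterovich and Shelukhin \cite{PS} constructed Lagrangian spectral estimators on $S^2(1)\times S^2(a)$. Alizadeh \cite[Theorem 1.2]{Al} proved that the difference $\tau$ of two of them is uniformly $C^0$-continuous on the Hamiltonian group of a polydisk. We obtain a linear modulus of continuity.

\begin{theorem}\label{tau}
Let $N\subset S^2(1)\times S^2(a)$ be a product of two open spherical caps, neither of full area. There are $C,\delta_0>0$ such that
\[
|\tau(\phi)-\tau(\phi')|\le C\,d_{C^0}(\phi,\phi')
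\]
for all $\phi,\phi'\in\Ham(N)$ with $d_{C^0}(\phi,\phi')<\delta_0$.
\end{theorem}

On surfaces, a homogeneous quasimorphism is $C^0$-continuous exactly when it vanishes on maps supported in small disks \cite{EPP}. For Hofer-Lipschitz quasimorphisms we get a counterpart in every dimension.

\begin{theorem}\label{qm}
Let $\zeta$ be a homogeneous quasimorphism on $\Ham(M)$ that is Lipschitz for $d_H$. Let $K\subset M$ be a smoothly embedded closed $2n$-dimensional ball. Then $\zeta$ is $C^0$-continuous on $\Ham_K(M)$ if and only if it vanishes on $\Ham_B(M)$ for some non-empty open set $B\subset M$.
\end{theorem}

\section{Symplectic immersions in codimension zero}\label{immersions}

\begin{definition}
A \emph{deformation} of a closed set $W\subset M$ is a smooth family of maps $e_t:\Omega\to M$, $t\in[0,1]$, defined on an open set $\Omega\supset W$, such that:
\begin{itemize}
\item $e_0$ is the inclusion and $e_t^*\omega=\omega$ for all $t$;
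\item there is a compact set $L\subset M$ with $e_t(x)=x$ for all $x\in\Omega\setminus L$ and all $t$.
\end{itemize}
A \emph{domain} is a closed subset of $M$ which is a codimension zero submanifold with compact boundary.
\end{definition}

The maps $e_t$ are local symplectomorphisms, but they need not be injective. Suppose that $e$ is a deformation of $W$ and that $e'$ is a deformation of a closed set containing $e_1(W)$. Running first $e_t$ and then $e_t'\circ e_1$, and reparametrizing time, gives a deformation of $W$ that ends at $e_1'\circ e_1$. We call it the concatenation of $e$ and $e'$.

\begin{lemma}\label{onestep}
Every domain $W$ has a deformation $e$ with $e_1(W)\subset\Int W$.
\end{lemma}

\begin{proof}
We push the boundary inward by a Hamiltonian flow, except in finitely many boxes, and then fold back whatever protrudes from those boxes.

Assume that $Y=\partial W$ is non-empty, since otherwise there is nothing to prove. Near $Y$ write $W=\{r\le0\}$ with $dr\ne0$. The vector field $\xi=X_r$ is tangent to $Y$ and has no zeros. Let $\varphi_s$ be its flow on $Y$. Every point of $Y$ lies in an \emph{adapted chart}, meaning a Darboux chart with coordinates $(x,y,q)\in\R\times\R\times\R^{2n-2}$ in which $\omega=dx\wedge dy+\omega_0$ and $y=r$. In such a chart the orbits of $\xi$ are parallel to the $x$-axis. A \emph{plaque} is a set $\{x_0\}\times\{0\}\times\overline Q$ in an adapted chart, where $Q$ is an open ball (a point if $n=1$).

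\smallskip
\emph{Step 1. There are finitely many pairwise disjoint plaques whose relative interiors together meet every orbit of $\xi$ in $Y$.}
This is a standard device; compare \cite{Wi}. Cover $Y$ by finitely many sets $I\times\{0\}\times D$ in adapted charts, with $I$ a compact interval and $D$ a closed ball, and treat them in turn. The plaques already chosen are compact and transverse to $\xi$, so they meet each segment $I\times\{0\}\times\{q\}$ in a finite set. Hence for each $q\in D$ there are an open interval $I_q\subset I$ and a ball $Q_q\ni q$ such that $I_q\times\{0\}\times\overline Q_q$ lies in the chart and misses them. Finitely many of the $Q_q$ cover $D$. For these choose pairwise distinct $x_q\in I_q$, and add the plaques $\{x_q\}\times\{0\}\times\overline Q_q$. This completes the step.

Translate the charts so that the plaques are $\{0\}\times\{0\}\times\overline Q_j$. Fix $\ell>0$ so small that the boxes $\Pi_j=[-4\ell,4\ell]^2\times\overline Q_j$ lie in their charts and are pairwise disjoint. Put
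\[
N=\bigcup_j\,(-\ell,\ell)^2\times Q_j .
\]

\emph{Step 2. There is a Hamiltonian diffeomorphism $\phi$ with $\phi(W)\setminus\Int W\subset N$.}
Every orbit in $Y$ meets the open set $N\cap Y$. By compactness, there are $T>0$ and a smooth function $\beta\ge0$ on $Y$, compactly supported in $N\cap Y$, such that every orbit segment $\varphi_{[0,T]}(p)$ meets $\{\beta>0\}$. Set
\[
F=\int_0^T(T-s)\,\beta\circ\varphi_s\,ds .
\]
Integration by parts gives $dF(\xi)=-T\beta+\int_0^T\beta\circ\varphi_s\,ds$, which is positive on $Y\setminus\supp\beta$. Extend $F$ to a compactly supported function on $M$. Since $dr(X_F)=-dF(\xi)$ along $Y$, the field $X_F$ points strictly into $W$ along $Y\setminus\supp\beta$.

Choose $\sigma>0$ with $\phi_F^s(\supp\beta)\subset N$ for $0\le s\le\sigma$, and let $\phi=\phi_F^\sigma$. Consider a trajectory of duration $\sigma$ that starts in $W$. If it meets $\supp\beta$, it ends in $N$. If it does not, it can meet $Y$ only while moving strictly inward, so it ends in $\Int W$.

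\smallskip
\emph{Step 3. Folding.}
Let $W'=\phi(W)$. For $0\le\eta<\ell$, let $\Gamma_j(\eta)$ be the union of the closed top and lateral faces of the box $[-\ell,\ell]\times[-\eta,\ell]\times\overline Q_j$. Thus only the bottom face $y=-\eta$ is omitted. The compact set $\Gamma_j(0)$ misses both $\Int W$ and $N$, so it misses the closed set $W'$. We can therefore fix $\eta>0$ such that $\Gamma=\bigcup_j\Gamma_j(\eta)$ misses $W'$. Put
\[
R_j=(-\ell,\ell)\times(-\eta,\ell)\times Q_j .
\]
Step 2 gives $W'\setminus\Int W\subset\bigcup_jR_j$.

Choose smooth functions $\mu:\R\to[0,3\ell]$ and $\nu:\R\to[0,\ell]$ with
\[
\mu(y)=\begin{cases}0,&y\le-\eta/2,\\ 3\ell,&y\ge0,\end{cases}
\qquad
\nu(x)=\begin{cases}0,&x\le\ell,\\ \ell,&x\ge2\ell.\end{cases}
\]
Define $u_t:R_j\to\Pi_j$ by
\[
u_t(x,y,q)=\big(x+t\mu(y),\ y-\nu(x+t\mu(y)),\ q\big).
\]
This is a composition of two shears, so it is symplectic. It is the inclusion when $t=0$, and also wherever $y\le-\eta/2$. Extending it by the identity therefore gives a deformation $u_t:M\setminus\Gamma\to M$ of $W'$.

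We check that $u_1(R_j)\subset\{y<0\}$. This is clear for points with $y<0$, because $\nu\ge0$. If $0\le y<\ell$, then $x+\mu(y)>2\ell$, and the new $y$-coordinate is $y-\ell<0$. The points of $W'$ outside $\bigcup_jR_j$ are fixed and already lie in $\Int W$. Hence $u_1(W')\subset\Int W$, and the concatenation of $\phi_F^{t\sigma}$ and $u_t$ is the required deformation.
\end{proof}

\begin{proposition}[Compression]\label{compression}
Let $W$ be a domain and let $f_s$, $s\in[0,1]$, be a compactly supported smooth isotopy of $M$ with $f_0=\id$. Then $W$ has a deformation $e$ with $e_1(W)\subset f_1(W)$.
\end{proposition}

\begin{proof}
Write $W_s=f_s(W)$ and fix $s_*\in[0,1]$. Apply Lemma \ref{onestep} to $W_{s_*}$, obtaining a deformation $c_t:\Omega\to M$. We claim that
\begin{equation}\label{stable}
W_s\subset\Omega\quad\text{and}\quad c_1(W_s)\subset\Int W_{s'}\qquad\text{for all $s,s'$ near $s_*$.}
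\end{equation}
Take a compact set $L\supset\partial W$ outside which all the $f_s$ and $c_t$ are the identity. Then $W_s\setminus L$ is open, independent of $s$, contained in $\Omega$ and fixed by $c_1$. So only points of $L$ matter. The set of triples $(s,s',x)$ such that $x\in W_s\cap L$ and the condition ``$x\in\Omega$ and $c_1(x)\in\Int W_{s'}$'' fails is compact. It contains no triple with $s=s'=s_*$. This proves \eqref{stable}.

By compactness of $[0,1]$, there is a partition $0=s_0<\dots<s_k=1$ such that each $W_{s_i}$, $i<k$, has a deformation whose end map takes it into $W_{s_{i+1}}$. Concatenate these deformations.
\end{proof}

\section{Hamiltonian extension in all dimensions}\label{extension}

The next lemma extends $g^{-1}$ from $g(W)$ to a Hamiltonian diffeomorphism of small Hofer norm.

\begin{lemma}[Extension lemma]\label{ext}
Let $e_t:\Omega\to M$ be a deformation of a closed set $W$, and let $K$ be a compact set disjoint from $e_1(W)$. Then there are $C,\delta_0>0$ with the following property. For every $g\in\Symp_K(M)$ with $\delta:=d_{C^0}(g,\id)<\delta_0$ there is $h\in\Ham(M)$ with $\norm{h}_H\le C\delta$ and $hg=\id$ on $W$.
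\end{lemma}

\begin{proof}
\emph{The constants.} Choose a compact set $L\supset K$ outside which all the $e_t$ are the identity. Choose open sets
\[
W\cap L\subset\Omega_1\Subset\Omega_2\Subset\Omega
\]
and a function $\chi\in C_c^\infty(\Omega_2,[0,1])$ equal to $1$ on $\Omega_1$. Let $D_\rho(x)$ denote the open metric ball of radius $\rho$ about $x$. By compactness and the inverse function theorem, there are $\rho>0$ and $\Lambda\ge1$ such that, for all $x\in\Omega_2$ and all $t$:
\begin{itemize}
\item $D_\rho(x)$ is geodesically convex and lies in a fixed compact set $L'\subset\Omega$;
\item $e_t$ embeds $D_\rho(x)$, and the image contains $D_{\rho/\Lambda}(e_t(x))$;
\item $d(x,x')\le\Lambda\,d(e_t(x),e_t(x'))$ for all $x'\in D_\rho(x)$.
\end{itemize}
Take $\delta_0\le\rho/\Lambda$ so small that the $\Lambda\delta_0$-neighborhood of $W\cap L$ lies in $\Omega_1$.

Define a vector field $v_t$ on $\Omega$ by $de_t(v_t)=\partial_te_t$, and let $\alpha_t=\iota_{v_t}\omega$. Cartan's formula gives $d\alpha_t=\partial_t(e_t^*\omega)=0$. Let $A$ be the maximum of $|\alpha_t|$ over $[0,1]\times L'$. None of these choices depends on $g$.

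\smallskip
\emph{Pulling back $g$.} We have $d_{C^0}(g^{-1},\id)=\delta$ as well. So for $x\in\Omega_2$ there are unique points $g_t^+(x),g_t^-(x)\in D_\rho(x)$ with
\begin{equation}\label{pull}
e_t(g_t^{\pm}(x))=g^{\pm1}(e_t(x)).
\end{equation}
The maps $g_t^\pm$ are smooth in $(t,x)$ and symplectic, and they move points by at most $\Lambda\delta$. Uniqueness gives three further facts:
\begin{itemize}
\item $g_0^+=g$ on $\Omega_2$;
\item $g_1^+(x)=x$ for $x\in W\cap\Omega_2$, because $e_1(x)\notin K$;
\item $g_t^-(g_t^+(x))=x$ whenever $x$ and $g_t^+(x)$ lie in $\Omega_2$.
\end{itemize}

\emph{The Hamiltonian.} For $y\in\Omega_2$ set
\[
H_t(y)=\int_{g_t^-(y)}^{y}\alpha_t ,
\]
where the integral is taken along any path in $D_\rho(y)$. Integrating along the geodesic gives $|H_t|\le A\Lambda\delta$. Locally $\alpha_t=dF_t$ and $H_t=F_t-F_t\circ g_t^-$. Hence $H$ is smooth and
\[
dH_t=\alpha_t-(g_t^-)^*\alpha_t .
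\]
If $y\notin L$, then $e_t(y)=y\notin K$, so $g_t^-(y)=y$ and $H_t(y)=0$.

Now let $x\in W\cap L$, and put $y=g_t^+(x)\in\Omega_1$. Differentiate \eqref{pull} in $t$ and use $dg\circ de_t=de_t\circ dg_t^+$. This gives
\[
\partial_tg_t^+(x)=dg_t^+(v_t(x))-v_t(y).
\]
The map $g_t^+$ is symplectic with local inverse $g_t^-$. So the contraction of this vector with $\omega$ equals $(g_t^-)^*\alpha_t-\alpha_t=-dH_t$ at $y$. Since $\chi=1$ on $\Omega_1$, the path $t\mapsto g_t^+(x)$ is a trajectory of the compactly supported Hamiltonian $\chi H_t$. It runs from $g(x)$ to $x$.

Let $h=\phi^1_{\chi H}$. We have shown that $hg=\id$ on $W\cap L$. Outside $L$ both $h$ and $g$ are the identity, so $hg=\id$ on all of $W$. Finally, $\norm{h}_H\le2A\Lambda\delta$.
\end{proof}

\section{Hofer approximation by prescribed supports}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_s$ be a compactly supported isotopy with $f_0=\id$ and $f_1(K)\subset B$. Choose a compact codimension zero submanifold $D\subset B$ whose interior contains $f_1(K)$. Then $W=M\setminus\Int D$ is a domain, and $f_1^{-1}(W)$ is disjoint from $K$. Proposition \ref{compression}, applied to the isotopy $f_s^{-1}$, gives a deformation $e$ of $W$ with $e_1(W)\cap K=\emptyset$.

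Let $C$, $\delta_0$ and $h$ be given by Lemma \ref{ext}. Then $hg$ is the identity on $W$, so its support lies in the compact set $D\subset B$. If $g$ is Hamiltonian, then so is $hg$, and $d_H(g,hg)=\norm{h}_H$.
\end{proof}

\begin{remark}
As in \cite{Al}, the notation $\psi\in\Ham_B(M)$ restricts the support of the map $\psi$. We do not assert that $\psi$ is generated inside $B$, nor that it is $C^0$-small.
\end{remark}

\begin{proof}[Proof of Corollary \ref{examples}]
Consider a compact subset of a finite disjoint union of open cells in a connected manifold of dimension at least two. A compactly supported isotopy moves it into any given non-empty open set: contract it towards the centers of the cells, and then move the centers. This proves (1). Applied in the factor $S^2$, it also proves (2).

For (3), the same observation gives an isotopy that moves $M\setminus B$ into $M\setminus K$. The inverse isotopy moves $K$ into $B$.
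\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use the energy-capacity inequality of Lalonde and McDuff \cite[Theorem 1.1]{LM}. It says that, on any symplectic manifold, a Hamiltonian diffeomorphism which displaces a symplectically embedded closed ball of capacity $\kappa$ has Hofer norm at least $\kappa/2$.

Take a Darboux cube $[-3r,3r]^{2n}$ inside $\Int K\setminus\overline B$. Let $g_t$ be an autonomous Hamiltonian flow supported in this cube which, for $0\le t\le r$, translates $[-r,r]^{2n}$ by $t$ in the first coordinate. Then $0<d_{C^0}(g_t,\id)\le C't$ for $0<t\le r$ and some constant $C'$.

The box $(0,t)\times(-r,r)^{2n-1}$ is a product of rectangles of area at least $2rt$. So it contains symplectic balls of every capacity less than $2rt$. It is fixed pointwise by every $\psi\in\Ham_B(M)$, and therefore it is displaced by $g_t\psi^{-1}$. Thus $d_H(g_t,\psi)\ge rt$, and we may take $c=r/C'$.
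\end{proof}

\section{An obstruction to fragmentation in dimension four}

In this section $M=S^2(a)\times S^2(b)$ carries the product of round metrics. The symbol $O(1)$ denotes a quantity bounded in terms of $M$ alone. For a homotopy $P:[0,1]\times M\to M$, written $P_t$, and a path $\gamma:[0,1]\to M$, the area swept out by $\gamma$ is
\[
\mathcal A(P,\gamma)=\int_0^1\!\!\int_0^1P^*\omega\,(\partial_t,\dot\gamma(s))\,dt\,ds .
\]

Single out either factor of $M$, with height $x\in[-1,1]$ and longitude $\theta\in\R/2\pi\mathbb Z$. Its area form is a multiple of $dx\wedge d\theta$. Call the other factor $(X,\omega_X)$, and let $Y=\{|x|\le\frac12\}\subset M$. Fix a smooth function $\chi(x)$ with values in $[0,1]$, equal to $0$ for $x\le-\frac14$ and to $1$ for $x\ge\frac14$.

The following lemma says that a transition from $\id$ to $\id\times\phi_F^1$ must rotate in $\theta$ by an amount governed by the Calabi invariant $\int_XF\omega_X$.

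\begin{lemma}\label{rotation}
Let $F:X\to\R$ be smooth. Let $P_t:Y\to Y$ be a smooth homotopy from the identity to a symplectomorphism, equal to $\id$ near $x=-\frac12$ and to $\id\times\phi_F^t$ near $x=\frac12$. Let $u_t$ be the continuous real lift of $\theta\circ P_t-\theta$ with $u_0=0$. Let $\gamma$ be an upward meridian arc $[-\frac12,\frac12]\times\{\theta_0\}\times\{w_0\}$ with $w_0\notin\supp F$, and put $c=\mathcal A(P,\gamma)$. Then
\[
4\pi\,\Big|\int_X(c-F)\,\omega_X\Big|=\Big|\int_Yu_1\,\omega^2\Big| .
\]
\end{lemma}

\begin{proof}
On $N=[0,1]\times Y$ consider the closed forms
\[
\Omega=P^*\omega,\qquad \Omega_0=\omega+dt\wedge d\big(\chi\cdot(c-F)\big).
\]
They have the same restriction to $\partial N$, since near $x=\frac12$ both equal $\omega-dt\wedge dF$. They also have the same integral over $[0,1]\times\gamma$. As $N$ is the product of a square with $S^1\times X$, this integral detects $H^2(N,\partial N;\R)=\R$. Hence $\Omega-\Omega_0=d\kappa$, where $\kappa$ restricts to zero on $\partial N$. By Stokes' theorem,
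\[
\int_Nd\theta\wedge\Omega^2=\int_Nd\theta\wedge\Omega_0^2=\pm4\pi\int_X(c-F)\,\omega_X .
\]
On the other hand, $d\theta\wedge\omega^2$ is a $5$-form on $Y$, so it vanishes. Its pull-back by $P$ is $(d\theta+du)\wedge\Omega^2$. The function $u$ vanishes on every face of $N$ except $t=1$. Therefore
\[
\int_Nd\theta\wedge\Omega^2=-\int_Ndu\wedge\Omega^2=\pm\int_Yu_1\,\omega^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nofrag}]
Fix a small $\epsilon>0$, depending only on $M$. Call a factorization as in the theorem \emph{admissible}. For each factor $g_i$, let $U_i$ be a ball of radius $\epsilon$ containing its support.

\smallskip
\emph{The action of an admissible factorization.} Join $\id$ to $g_i$ by the homotopy along shortest geodesics. The area swept out by a path is the integral along it of a $1$-form whose differential is $g_i^*\omega-\omega=0$. Since $M$ is simply connected, this form is $dS_i$ for some function $S_i$. Since $M\setminus U_i$ is connected, we may normalize $S_i$ to vanish there. Put
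\[
S(p)=\sum_{i=1}^mS_i(g_{i+1}\cdots g_m(p)).
\]
Concatenate the geodesic homotopies, starting with that of $g_m$. This gives a homotopy $P'$ from $\id$ to $g_1\cdots g_m$ whose tracks have length less than $\epsilon$. For every path $\gamma$ from $q$ to $p$ we have $\mathcal A(P',\gamma)=S(p)-S(q)$.

Suppose that $P$ is another homotopy from $\id$ to $g_1\cdots g_m$, which moves points by less than $3\epsilon$ and fixes $p$ and $q$. Interpolate between $P$ and $P'$ along geodesics. By Stokes' theorem, the two swept areas differ by the areas of the geodesic cones over the $P'$-tracks of $p$ and $q$. These tracks are short, so
\begin{equation}\label{action}
\mathcal A(P,\gamma)=S(p)-S(q)+O(1).
\end{equation}

\emph{The example.} Let $F:S^2(b)\to\R$ be supported in a disk of diameter less than $\epsilon$ about the south pole, and let $g=\id\times\phi_F^1$. By shrinking the disk we can make $d_{C^0}(g,\id)$ as small as we like. Independently, we can make $\int F\,\omega_{S^2(b)}$ as large as we like. Suppose that $g=g_1\cdots g_m$ is admissible. Fix a point $p\in M$ whose two coordinates both have height $\frac12$. We compute $S(p)$ in two ways.

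\smallskip
\emph{Cutting in the first factor.} Let $x$ be the height on $S^2(a)$. Let $G$ be the ordered product of those $g_i$ for which $U_i$ meets $\{x\ge0\}$. Since $\epsilon$ is small, $G=\id$ on $\{x\le-\frac14\}$. A point of $\{x\ge\frac14\}$ remains in $\{x>0\}$ as the factors are applied, and there the omitted $g_i$ are the identity and the omitted $S_i$ vanish. Thus $G=g$ on $\{x\ge\frac14\}$. Moreover, the action of the factorization of $G$ equals $S(p)$ at $p$ and vanishes on $\{x\le-\frac14\}$.

Consider the smooth isotopy $E_t(z,w)=(z,\phi_F^{t\chi(x(z))}(w))$. The map $GE_1^{-1}$ moves points by less than $2\epsilon$, and it is the identity on $\{|x|\ge\frac14\}$. Let $Q_t$ be the geodesic homotopy from $\id$ to $GE_1^{-1}$, and put $P_t=Q_t\circ E_t$. This is a homotopy from $\id$ to $G$ which moves points by less than $3\epsilon$. Its restriction to $Y$ satisfies the hypotheses of Lemma \ref{rotation}, with $|u_1|\le1$.

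Let $\gamma$ be the meridian arc that ends at $p$. Both of its endpoints are fixed by $P$. Lemma \ref{rotation} and equation \eqref{action}, applied to $G$, give
\[
b\,S(p)=\int F\,\omega_{S^2(b)}+O(1).
\]

\emph{Cutting in the second factor.} Now let $x$ be the height on $S^2(b)$. On $\{x\ge\frac14\}$ the map $g$ is the identity. So the same argument applies, with the zero function in place of $F$, and it gives
\[
a\,S(p)=O(1).
\]
The two equations are incompatible once $\int F\,\omega_{S^2(b)}$ is large enough.
\end{proof}

\section{Applications}

\subsection{Lagrangian spectral estimators}

We recall the facts that we need. Gromov proved that the compactly supported symplectomorphism group of a star-shaped domain in $\R^4$ is contractible \cite{Gr}, \cite[Theorem 9.5.2]{MS}. In particular, that group equals the Hamiltonian group of the domain. This applies to Darboux balls and to polydisks.

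Let $\tau$ be the difference of two of the estimators of \cite[Theorem F]{PS} on $S^2(1)\times S^2(a)$. Let $\mathcal L$ be the union of the finitely many Lagrangian tori used to define them. By Gromov's theorem, $\tau$ is well defined on $\Ham(N')$ for every product $N'$ of open caps, compatibly with inclusions. It has the following properties; see \cite[\S7]{Al}.
\begin{itemize}
\item[(a)] $|\tau(\phi)-\tau(\phi')|\le2\,d_H(\phi,\phi')$ for all $\phi,\phi'\in\Ham(N')$.
\item[(b)] $\tau(\psi\phi)=\tau(\phi)$ whenever $\psi$ is generated by a Hamiltonian compactly supported in $N'\setminus\mathcal L$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{tau}]
Choose a larger product of caps $N'\supset\overline N$ and a Darboux ball $B\subset N'\setminus\mathcal L$. Apply Corollary \ref{examples}(1) with $M=N'$, $K=\overline N$ and $g=\phi'\phi^{-1}$. Note that $d_{C^0}(g,\id)=d_{C^0}(\phi,\phi')$. We obtain $\psi\in\Ham_B(N')$ with $d_H(g,\psi)\le C\,d_{C^0}(\phi,\phi')$.

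By Gromov's theorem, $\psi$ is generated inside $B$. Hence (b) and (a) give
\[
|\tau(\phi')-\tau(\phi)|=|\tau(g\phi)-\tau(\psi\phi)|\le2\,d_H(g,\psi)\le2C\,d_{C^0}(\phi,\phi'). \qedhere
\]
\end{proof}

\subsection{Continuity of quasimorphisms}

Recall that $\zeta$ is a homogeneous quasimorphism if $\zeta(\phi^k)=k\zeta(\phi)$ for all integers $k$, and there is a constant $\Delta$ with $|\zeta(\phi\psi)-\zeta(\phi)-\zeta(\psi)|\le\Delta$ for all $\phi,\psi$.

\begin{proof}[Proof of Theorem \ref{qm}]
Suppose that $\zeta$ is continuous on $\Ham_K(M)$. For a small enough ball $B\subset K$, the function $\zeta$ is then bounded on the group $\Ham_B(M)$. By homogeneity it vanishes there.

Conversely, suppose that $\zeta$ vanishes on $\Ham_B(M)$. By Corollary \ref{examples}(1) and the Lipschitz hypothesis, $|\zeta(g)|\le C'd_{C^0}(g,\id)$ for all sufficiently $C^0$-small $g\in\Ham_K(M)$. We pass to continuity at other points by the usual argument, as in \cite{EPP}. Let $\phi_j\to\phi$ in $\Ham_K(M)$, and fix $k\ge1$. Then $\phi_j^k\phi^{-k}\to\id$ in the $C^0$ sense, and
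\[
k\,|\zeta(\phi_j)-\zeta(\phi)|\le|\zeta(\phi_j^k\phi^{-k})|+\Delta .
\]
Therefore $\limsup_j|\zeta(\phi_j)-\zeta(\phi)|\le\Delta/k$. Since $k$ is arbitrary, $\zeta(\phi_j)\to\zeta(\phi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} H. Alizadeh, \emph{Hamiltonian fragmentation in dimension four with application to spectral estimators}, arXiv:2307.02655.

\bibitem{CHS1} D. Cristofaro-Gardiner, V. Humili\`ere and S. Seyfaddini, \emph{Proof of the simplicity conjecture}, arXiv:2001.01792.

\bibitem{CHS2} D. Cristofaro-Gardiner, V. Humili\`ere and S. Seyfaddini, \emph{PFH spectral invariants on the two-sphere and the large scale geometry of Hofer's metric}, arXiv:2102.04404.

\bibitem{DI} M. Datta and M. R. Islam, \emph{Submersions on open symplectic manifolds}, Topology Appl. 156 (2009).

\bibitem{EPP} M. Entov, L. Polterovich and P. Py, \emph{On continuity of quasi-morphisms for symplectic maps}, with an appendix by M. Khanevsky, arXiv:0904.1397.

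\bibitem{Gi} V. L. Ginzburg, \emph{Calculation of contact and symplectic cobordism groups}, Topology 31 (1992).

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem{Ho90} H. Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

\bibitem{Ho93} H. Hofer, \emph{Estimates for the energy of a symplectic map}, Comment. Math. Helv. 68 (1993).

\bibitem{Ki} R. C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969).

\bibitem{LM} F. Lalonde and D. McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. 141 (1995).

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{Mu} S. Mukherjee, \emph{Symplectic $A$-directed immersions}, arXiv:1507.05431.

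\bibitem{PS} L. Polterovich and E. Shelukhin, \emph{Lagrangian configurations and Hamiltonian maps}, Compos. Math. 159 (2023).

\bibitem{Se} B. Serraille, \emph{The sharp $C^0$-fragmentation property for Hamiltonian diffeomorphisms and homeomorphisms on surfaces}, arXiv:2403.15767.

\bibitem{Wi} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966).

\end{thebibliography}

\end{document}
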